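\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\kL}{\mathcal L}
\newcommand{\kH}{\mathcal H}
\newcommand{\kA}{\mathcal A}
\newcommand{\kU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title[The Sharp Range of Well-Posedness]{The Sharp Range of Well-Posedness for Quasilinear Parabolic Equations in Interpolation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponents for which the quasilinear parabolic problem $u'=A(u)u+f(u)$ generates a locally Lipschitz continuous semiflow in arbitrary interpolation spaces are determined. Maximal regularity is not assumed. The range includes the critical case, semilinearities with values in the base space only, and phase spaces on which the quasilinear part has no regularity to spare. Uniqueness holds among all strong solutions. The growth condition on $f$ is shown to be necessary for local existence in every nontrivial interpolation scale, and the remaining endpoints are excluded by counterexamples. The result is applied to cross-diffusion systems in critical Besov spaces.
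\end{abstract}

\keywords{Quasilinear parabolic problem; semiflow; critical spaces; time-weighted spaces; non-existence}
\subjclass[2020]{35K59; 35K90; 35A01; 35A02; 46B70}

\maketitle

\section{Introduction}

Throughout, $E_0$ and $E_1$ are Banach spaces over $\K\in\{\R,\mathbb C\}$, and $E_1$ is continuously and densely embedded in $E_0$. With every $\theta\in(0,1)$ we associate an admissible interpolation functor of exponent $\theta$, see \cite[I.Section~2.11]{LQPP}, and write $(E_\theta,\|\cdot\|_\theta)$ for the resulting space. The functors for different $\theta$ need not be related. We study the Cauchy problem
\begin{equation}\label{EE}
u'=A(u)u+f(u)\,,\quad t>0\,,\qquad u(0)=u^0\,,
\end{equation}
in the framework of Matioc and Walker \cite{MW}, but with all endpoints admitted. Thus, let
\begin{subequations}\label{ASS}
\begin{equation}\label{Aa}
\alpha,\beta,\gamma,\xi\in[0,1]\,,\qquad \beta\le\min\{\alpha,\xi\}\,,\qquad q\ge1\,,
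\end{equation}
let $O_\beta\neq\emptyset$ be open in $E_\beta$, and put $O_\theta:=O_\beta\cap E_\theta$ for $\theta\ge\beta$. The quasilinear part is locally Lipschitz continuous,
\begin{equation}\label{Ab}
A\in C^{1-}\big(O_\beta,\kH(E_1,E_0)\big)\,,
\end{equation}
where $\kH(E_1,E_0)\subset\kL(E_1,E_0)$ is the set of generators of strongly continuous analytic semigroups on $E_0$ with domain $E_1$. The semilinear part is a map $f:O_\xi\to E_\gamma$, and each point of $O_\beta$ has a neighborhood $\kU\subset O_\beta$ on which, for some $L>0$,
\begin{equation}\label{Ac}
\|f(v)-f(w)\|_\gamma\le L\big(m^q\|v-w\|_\beta+m^{q-1}\|v-w\|_\xi\big)\,,\qquad m:=1+\|v\|_\xi+\|w\|_\xi\,,
\end{equation}
\end{subequations}
for $v,w\in\kU\cap E_\xi$. The phase space is $O_\alpha$. A \emph{strong solution} on an interval $J=[0,T]$ or $J=[0,T)$ is a function
\[
u\in C(J,O_\alpha)\cap C(J\setminus\{0\},E_1)\cap C^1(J\setminus\{0\},E_0)
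\]
which satisfies \eqref{EE}. We shall prove well-posedness when
\begin{equation}\label{END}
0<\alpha<1\,,\qquad \xi<1\,,
\end{equation}
and
\begin{subequations}\label{GR}
\begin{gather}
q(\xi-\alpha)\le\min\{1,\,1+\gamma-\alpha\}\,,\label{GRa}\\
E_\alpha\hookrightarrow(E_0,E_1)_{\alpha,q}\quad\text{ if }\quad q(\xi-\alpha)=1\,,\label{GRb}
\end{gather}
\end{subequations}
where $(\cdot,\cdot)_{\alpha,q}$ is the real interpolation functor. We shall also prove that none of these conditions can be dropped.

The case $0<\gamma\le\beta=\xi<\alpha<1$ is classical and due to Amann \cite[Theorem~12.1]{A93}. Using time-weighted spaces, Matioc and Walker \cite[Theorem~1.1]{MW} obtained a semiflow on $O_\alpha$ under the conditions
\[
0<\gamma<1\,,\qquad \beta<\alpha<1\,,\qquad \xi<1\,,\qquad q(\xi-\alpha)<\min\{1,\,1+\gamma-\alpha\}\,.
\]
Matioc, Roberti, and Walker \cite[Theorem~1.2]{MRW} reached the critical case $q(\xi-\alpha)=1+\gamma-\alpha$ for $0<\gamma<\beta<\alpha<\xi<1$. They assume in addition that $E_\alpha$ is obtained by interpolation from $(E_0,E_\xi)$, and $E_\gamma$ from each of the couples $(E_0,E_\eta)$, $\eta\in\{\beta,\alpha,\xi\}$. In both papers uniqueness is proved among solutions which are H\"older continuous in $E_\beta$ and obey a weighted bound in $E_\xi$. To our knowledge these are the best results available without maximal regularity, see the recent account in \cite{MW26}. If the operators $A(u)$ do have maximal $L_p$-regularity or continuous maximal regularity, then $\gamma=0$, $\alpha=\beta$, and critical growth can be treated, the phase space being the corresponding trace space; see \cite{CS01,PW17,PSW18,LS20} and \cite[Section~18.2]{HNVW}. A linear counterpart of the case $q(\xi-\alpha)=1$ in that setting is studied in \cite{TV26}.

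Our first result covers $\alpha=\beta$, $\gamma=0$, and equality in \eqref{GRa}, separately or together, with no hypothesis on the operators beyond \eqref{Ab}. The additional assumptions of \cite{MRW} and the side conditions for uniqueness are removed.

\begin{thm}\label{T1}
Suppose \eqref{ASS}, \eqref{END}, and \eqref{GR}.
\begin{itemize}
\item[(i)] \emph{(Existence)} For each $u^0\in O_\alpha$, problem \eqref{EE} has a maximal strong solution $u=u(\cdot;u^0)$ on an interval $[0,t^+(u^0))$. It satisfies $\lim_{t\to0}t^{\theta-\alpha}\|u(t)\|_\theta=0$ for $\theta\in(\alpha,1]$.

\item[(ii)] \emph{(Uniqueness)} Every strong solution with initial value $u^0$ is a restriction of $u(\cdot;u^0)$.

\item[(iii)] \emph{(Continuous dependence)} The solutions form a semiflow on $O_\alpha$. Given $t_*<t^+(u^0)$, there are a neighborhood $V$ of $u^0$ in $O_\alpha$ and $c>0$ such that $t^+>t_*$ on $V$ and
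\[
\|u(t;v^0)-u(t;v^1)\|_\alpha\le c\|v^0-v^1\|_\alpha\,,\qquad 0\le t\le t_*\,,\quad v^0,v^1\in V\,.
\]

\item[(iv)] \emph{(Global existence)} If $u(t)$ has an accumulation point in $O_\alpha$ as $t\nearrow t^+(u^0)$, in particular if the orbit is relatively compact in $O_\alpha$, then $t^+(u^0)=\infty$.

\item[(v)] \emph{(Blow-up rate)} If $t_n\nearrow t^+=t^+(u^0)<\infty$ and $(u(t_n))$ converges in $O_\beta$, then
\[
\liminf_{n\to\infty}\,(t^+-t_n)^{\theta-\alpha}\|u(t_n)\|_\theta>0\,,\qquad \theta\in(\alpha,\xi]\,.
\]
\end{itemize}
\end{thm}

If $\alpha=\beta$, then $t\mapsto A(u(t))$ need not be H\"older continuous at $t=0$, so that the estimates for evolution operators used in \cite{MW,MRW} are not available. We use instead that its oscillation is small in a scale-invariant sense, see \eqref{osc}. Singular H\"older conditions of this type are familiar from \cite[Chapter~4]{L95} and \cite[III.Section~2]{LQPP}, and the freezing of coefficients goes back to Sobolevskii and Tanabe. They lead here to a priori estimates for regular solutions which involve critical norms only. The deduction of (ii) from these estimates follows an idea of Brezis and Cazenave \cite{BC96}.

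\subsection*{Optimality}
Condition \eqref{GR} is necessary in every scale and for every generator, even for semilinear problems with a nonlinearity of one-dimensional range.

\begin{thm}\label{T2}
Let $E_1\ne E_0$ and $A\in\kH(E_1,E_0)$. Suppose that \eqref{Aa} and \eqref{END} hold, but \eqref{GR} does not. Then there are $b\in E_\gamma$ and initial values $u^0\in E_\alpha$ of arbitrarily small norm such that
\begin{equation}\label{MOD}
u'=Au+\|u\|_\xi^q\,b\,,\quad t>0\,,\qquad u(0)=u^0\,,
\end{equation}
has no solution in $C([0,T],E_0)\cap C((0,T],E_1)\cap C^1((0,T],E_0)$ for any $T>0$.
\end{thm}

The nonlinearity in \eqref{MOD} satisfies \eqref{Ac}. Hence, under \eqref{END}, Theorems~\ref{T1} and~\ref{T2} characterize well-posedness in each given scale. Non-existence results of this kind are well known for the semilinear heat equation, where one can use positivity, see \cite{W80,BP85,LRSV}. Our proof creates a substitute for positivity by adding the solutions which start from $u^0$ and $-u^0$.

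Including the endpoints excluded by \eqref{END}, we obtain a complete classification.

\begin{thm}\label{T3}
For exponents as in \eqref{Aa} the following are equivalent:
\begin{itemize}
\item[(a)] Assertions {\rm(i)--(iii)} of Theorem~\ref{T1} hold for all couples $(E_0,E_1)$, all admissible interpolation functors, and all $(A,f)$ satisfying \eqref{ASS}.
\item[(b)] $0<\alpha<1$, \ $\xi<1$, \ $q(\xi-\alpha)\le1+\gamma-\alpha$, \ and \ $q(\xi-\alpha)<1$.
\end{itemize}
Moreover, existence may fail if $\alpha=0$, and uniqueness may fail if $\xi=1$ and $\gamma<\beta$.
\end{thm}

In the other cases with $\alpha=1$ or $\xi=1$, our counterexample concerns the Lipschitz estimate in (iii). We do not decide when a merely continuous semiflow exists there.

Theorems~\ref{T1}, \ref{T2}, and~\ref{T3} are proved in Sections~\ref{S2}, \ref{S3}, and~\ref{S4}, respectively. Section~\ref{S5} contains an application to cross-diffusion systems.

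\section{Proof of Theorem~\ref{T1}}\label{S2}

The theorem will follow from the local result in Proposition~\ref{P1}, for which we first prepare the linear theory.

\subsection*{Preliminaries}
Let $K(t,x;F_0,F_1):=\inf\{\|x_0\|_{F_0}+t\|x_1\|_{F_1}:x=x_0+x_1\}$ and $K(t,x):=K(t,x;E_0,E_1)$. The space $E_1$ is dense in $E_\theta$, and $(E_0,E_1)_{\theta,1}\hookrightarrow E_\theta\hookrightarrow(E_0,E_1)_{\theta,\infty}$ for $0<\theta<1$. Hence
\begin{equation}\label{int}
\|x\|_\theta\le c\|x\|_0^{1-\theta}\|x\|_1^\theta\,,\qquad K(t,x)\le ct^\theta\|x\|_\theta\,,
\end{equation}
and the reiteration theorem \cite[Theorem~3.5.3]{BL} gives, with equivalent norms,
\begin{equation}\label{reit}
(E_\eta,E_\theta)_{\vartheta,r}=(E_0,E_1)_{(1-\vartheta)\eta+\vartheta\theta,r}\,,\qquad 0\le\eta<\theta\le1\,,\quad 0<\vartheta<1\,,\quad 1\le r\le\infty\,.
\end{equation}

Each element of $\kH(E_1,E_0)$ has a neighborhood which lies in one of the classes $\kH(E_1,E_0;\kappa,\omega)$ of \cite[I.Section~1]{LQPP}. Uniformly for $\kA$ in such a class, $\|\cdot\|_1$ is equivalent to the graph norm of $\kA$, and $\|e^{t\kA}\|_{\kL(E_0)}+\|e^{t\kA}\|_{\kL(E_1)}+t\|e^{t\kA}\|_{\kL(E_0,E_1)}\le c$ for $0<t\le1$. Consequently, for $0<t\le1$ and $\eta,\theta\in[0,1]$,
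\begin{subequations}\label{SG}
\begin{align}
\|\kA e^{t\kA}\|_{\kL(E_\eta,E_\theta)}&\le ct^{\eta-\theta-1}\,,\label{SGa}\\
\|e^{t\kA}\|_{\kL(E_\eta,E_\theta)}&\le ct^{\eta-\theta}\quad\text{if }\eta\le\theta\,,\label{SGb}\\
\|e^{t\kA}-1\|_{\kL(E_\eta,E_\theta)}&\le ct^{\eta-\theta}\quad\text{if }\eta>\theta\,.\label{SGc}
\end{align}
\end{subequations}
Indeed, $\|\kA e^{t\kA}x\|_j\le ct^{-1-j}K(t,x)$ for $j=0,1$, so that \eqref{int} yields \eqref{SGa}. Integration over $(t,1)$, respectively $(0,t)$, gives the other two estimates for $\eta\ne\theta$. For $\eta=\theta$ we use the interpolation property of $E_\theta$.

We next normalize the exponents. Assumption \eqref{Ac} persists when $\gamma$ is decreased or when $\xi$ or $q$ is increased. If $\xi\le\alpha$, we increase $\xi$ so that $0<q(\xi-\alpha)<1-\alpha$; assertion (v) is void in this case. Put $\mu:=\xi-\alpha>0$. We replace $\gamma$ by $\max\{0,q\mu-1+\alpha\}$, which is at most $\gamma$, and then $q$ by $(1+\gamma-\alpha)/\mu$. We may thus assume in this section that
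\begin{equation}\label{norm}
0\le\gamma\le\alpha<\xi<1\,,\qquad q\mu=1+\gamma-\alpha\,,\qquad q>1\,.
\end{equation}
The case $\gamma=\alpha$ occurs only if $q\mu=1$ from the start, and then $q$ is unchanged. Setting
\[
p:=\infty\ \text{ if }\gamma<\alpha\,,\qquad p:=q\ \text{ if }\gamma=\alpha\,,
\]
we therefore have $E_\alpha\hookrightarrow(E_0,E_1)_{\alpha,p}$ in both cases.

Fix $\zeta\in(\xi,1)$ and put $\bE_T:=C([0,T],E_1)\cap C^1([0,T],E_0)$. For regular data we rely on the known theory.

\begin{lem}\label{L1}
Problem \eqref{EE} generates a semiflow $\Phi$ of strong solutions on $O_\zeta$, with existence times $t_\zeta^+$, whose relatively compact orbits are global. If $u^0\in O_1$, then $\Phi(\cdot,u^0)\in\bE_T$ for $T<t_\zeta^+(u^0)$. Every solution $u\in\bE_T$ is a restriction of $\Phi(\cdot,u(0))$.
\end{lem}

\begin{proof}
Define $\mathbb A(v,\lambda)(z,\lambda_1):=(A(v)z+\lambda_1f(v),0)$. This is a bounded perturbation of a generator, and $\mathbb A\in C^{1-}(O_\xi\times\K,\kH(E_1\times\K,E_0\times\K))$. Problem \eqref{EE} is equivalent to $w'=\mathbb A(w)w$, $w(0)=(u^0,1)$. By \cite[Theorem~12.1]{A93}, or \cite[Theorem~1.1]{MW} with vanishing semilinear part, this equation generates a semiflow on $O_\zeta\times\K$ whose relatively compact orbits are global. Its solutions are H\"older continuous in $E_\xi\times\K$ up to $t=0$, and they are unique among solutions with this property. By \eqref{int}, this covers all solutions in $\bE_T$. Finally, a linear parabolic problem with H\"older continuous operator and right-hand side has its unique solution in $\bE_T$ if the initial value lies in $E_1$, see \cite[II.Theorem~1.2.1]{LQPP}.
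\end{proof}

\subsection*{Linear Estimates}
Let $T\in(0,1]$ and let $\kA\in C^{1-\alpha}([0,T],\kL(E_1,E_0))$ take values in $\kH(E_1,E_0;\kappa,\omega)$. Assume that
\begin{equation}\label{osc}
\|\kA(t)-\kA(s)\|_{\kL(E_1,E_0)}\le\ve\Big(\frac{t-s}{t}\Big)^{1-\alpha}\,,\qquad 0\le s<t\le T\,.
\end{equation}
By \cite[II.Corollary~4.4.2]{LQPP}, $\kA$ has a parabolic evolution operator $U$. In particular, $\|U(t,s)\|_{\kL(E_0)}$ and $(t-s)\|U(t,s)\|_{\kL(E_0,E_1)}$ are bounded, and solutions in $\bE_T$ are given by the variation-of-constants formula. The constants $c$ and $\ve_0$ below depend on $\kappa$, $\omega$, the scale, and the exponents, but not on $T$ or on the H\"older norm of $\kA$. We fix $\delta\in(0,\alpha/2)$, with $\delta<\gamma$ if $\gamma>0$.

\begin{lem}\label{L2}
There is $\ve_0\in(0,1)$ such that, if $\ve\le\ve_0$ and $\theta\in\{\alpha,\xi\}$, then
\begin{align}
\|U(t,s)\|_{\kL(E_0,E_\theta)}&\le c(t-s)^{-\theta}(t/s)^\delta\,,&&0<s<t\le T\,,\label{U0}\\
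\|U(t,s)\|_{\kL(E_\eta,E_\theta)}&\le c(t-s)^{\eta-\theta}\,,&&0\le s<t\le T\,,\quad \delta<\eta\le\theta\,.\label{U1}
\end{align}
\end{lem}

\begin{proof}
By density it suffices to consider $x\in E_1$, for which
\begin{equation}\label{volt}
U(t,s)x=e^{(t-s)\kA(s)}x+\int_s^tU(t,\tau)[\kA(\tau)-\kA(s)]e^{(\tau-s)\kA(s)}x\,\rd\tau\,.
\end{equation}
The number $N:=\sup_{0<s<t\le T}(t-s)^\theta(s/t)^\delta\|U(t,s)\|_{\kL(E_0,E_\theta)}$ is finite by \eqref{int}. From \eqref{volt}, \eqref{osc}, and \eqref{SGb} we get
\[
N\le c+c\ve N\sup_{0<s<t\le T}(t-s)^\theta\int_s^t(t-\tau)^{-\theta}\Big(\frac s\tau\Big)^\delta\tau^{\alpha-1}(\tau-s)^{-\alpha}\,\rd\tau\,.
\]
The integral over the left half of $(s,t)$ is at most
\[
2(t-s)^{-\theta}\int_1^\infty\sigma^{\alpha-1-\delta}(\sigma-1)^{-\alpha}\,\rd\sigma=c(t-s)^{-\theta}\,.
\]
On the right half the integrand is at most $2(t-\tau)^{-\theta}/(t-s)$, which gives the same bound. Hence $N\le c+c\ve N$, and \eqref{U0} follows for small $\ve$. We insert \eqref{U0} in \eqref{volt} and use $t/\tau\le(t-s)/(\tau-s)$ to obtain
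\[
\|U(t,s)\|_{\kL(E_\eta,E_\theta)}\le c(t-s)^{\eta-\theta}+c(t-s)^\delta\int_s^t(t-\tau)^{-\theta}(\tau-s)^{\eta-\delta-1}\,\rd\tau\,.
\]
This proves \eqref{U1}.
\end{proof}

For measurable $\phi:(0,T]\to[0,\infty)$ we put $|\phi|_\infty:=\sup\phi$ and $|\phi|_r:=\sup\phi+\|\phi\|_{L_r((0,T),\rd t/t)}$ for $1\le r<\infty$. Then $|t^a|_r\le cT^a$ for $a>0$ and $|\phi|_r\le2|\phi|_1$. The inequalities of H\"older and Minkowski give, with $\infty/q:=\infty$ and $k\ge0$,
\begin{equation}\label{HM}
|\phi\psi^{q-1}|_{p/q}\le|\phi|_p|\psi|_p^{q-1}\,,\qquad \Big|\int_0^1k(\sigma)\phi(\sigma\,\cdot)\,\rd\sigma\Big|_r\le\|k\|_{L_1(0,1)}|\phi|_r\,.
\end{equation}
We work with the time-weighted norms
\begin{gather*}
\|z\|_{X_\alpha}:=\sup_{0<t\le T}\|z(t)\|_\alpha\,,\qquad \|z\|_{X_\theta}:=\big|t^{\theta-\alpha}\|z(t)\|_\theta\big|_p\,,\quad\theta\in\{\xi,1\}\,,\\
\|g\|_Y:=\big|t^{q\mu}\|g(t)\|_\gamma\big|_{p/q}\,,\qquad \|h\|_Z:=\big|t^{1-\alpha}\|h(t)\|_0\big|_p\,.
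\end{gather*}
Note that $\|\cdot\|_Y=\|\cdot\|_Z$ if $\gamma=0$. With suprema taken over $0<t/2\le s<t\le T$, we also set
\[
[z]_\theta:=\sup\frac{t^{1-\alpha}\|z(t)-z(s)\|_\theta}{(t-s)^{1-\theta}}\,,\quad\theta\in\{\alpha,\xi\}\,,\qquad
[g]_*:=\sup\frac{t^{2-\alpha-\xi}\|g(t)-g(s)\|_0}{(t-s)^{1-\xi}}\quad\text{if }\gamma=0\,,
\]
and $[g]_*:=0$ if $\gamma>0$.

\begin{lem}\label{L3}
After decreasing $\ve_0$, the following holds for $\ve\le\ve_0$. If $z\in\bE_T$ solves $z'=\kA(t)z+h+g$ with $h\in C([0,T],E_0)$ and $g\in C([0,T],E_\gamma)$, then
\begin{equation}\label{La}
\|z\|_{X_\alpha}+\|z\|_{X_\xi}\le c\big(\|z(0)\|_\alpha+\|h\|_Z+\|g\|_Y\big)\,.
\end{equation}
If $h=0$, then also, for every $y\in E_1$,
\begin{equation}\label{Lb}
\|z\|_{X_1}+[z]_\alpha+[z]_\xi\le c\big(\|z(0)-y\|_\alpha+T^{1-\alpha}\|y\|_1+\|g\|_Y+[g]_*\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Put $W(t,s):=e^{(t-s)\kA(t)}$ and write $(V\star g)(t):=\int_0^tV(t,\tau)g(\tau)\,\rd\tau$.\medskip

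\noindent\emph{Two basic estimates.} Let $(V,\theta)$ be one of the pairs $(U,\alpha)$, $(U,\xi)$, $(W,1)$. By \eqref{U1} and \eqref{SGb}, $\|V(t,s)\|_{\kL(E_\eta,E_\theta)}\le c(t-s)^{\eta-\theta}$ for $\delta<\eta\le\theta$. We claim that
\begin{equation}\label{V}
\|V(\cdot,0)x\|_{X_\theta}\le c\|x\|_\alpha\,,\qquad\text{and}\qquad \|V\star g\|_{X_\theta}\le c\|g\|_Y\ \text{ if }\gamma>0\,.
\end{equation}
If $\gamma<\alpha$, then $p=\infty$ and $q\mu<1$. The first estimate is then immediate, and the second follows from
\[
t^{\theta-\alpha}\int_0^t(t-\tau)^{\gamma-\theta}\tau^{-q\mu}\,\rd\tau=\int_0^1(1-\sigma)^{\gamma-\theta}\sigma^{-q\mu}\,\rd\sigma<\infty\,.
\]
Let $\gamma=\alpha$, so that $\|g\|_{L_1((0,T),E_\alpha)}\le\|g\|_Y$. This settles the case $\theta=\alpha$. For $\theta>\alpha$ we take $\eta:=\alpha/2$. Decomposing $x$ in $E_\eta+E_\theta$, we find for $0\le\tau\le t/2$ that
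\[
t^{\theta-\alpha}\|V(t,\tau)x\|_\theta\le c\,k(t,x)\,,\qquad k(t,x):=t^{\eta-\alpha}K(t^{\theta-\eta},x;E_\eta,E_\theta)\,.
\]
The substitution $s=t^{\theta-\eta}$, together with \eqref{reit} and \eqref{GRb}, shows that $|k(\cdot,x)|_q\le c\|x\|_\alpha$. This proves the first estimate. Moreover, with $\phi(\tau):=\tau\|g(\tau)\|_\alpha$,
\[
t^{\theta-\alpha}\|(V\star g)(t)\|_\theta\le c\int_0^Tk(t,g(\tau))\,\rd\tau+c\int_{1/2}^1(1-\sigma)^{\alpha-\theta}\phi(\sigma t)\,\rd\sigma\,.
\]
By Minkowski's inequality, both terms have $|\cdot|_q$-norm at most $c|\phi|_1=c\|g\|_Y$. Thus \eqref{V} holds.\medskip

\noindent\emph{Proof of \eqref{La}.} We have $z=U(\cdot,0)z(0)+U\star h+U\star g$. If $\gamma=0$, we include $g$ in $h$. With $\phi(\tau):=\tau^{1-\alpha}\|h(\tau)\|_0$, estimate \eqref{U0} gives
\[
t^{\theta-\alpha}\|(U\star h)(t)\|_\theta\le c\int_0^1(1-\sigma)^{-\theta}\sigma^{\alpha-\delta-1}\phi(\sigma t)\,\rd\sigma\,,\qquad\theta\in\{\alpha,\xi\}\,.
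\]
Since $\delta<\alpha$, \eqref{La} follows from \eqref{HM} and \eqref{V}.\medskip

\noindent\emph{Proof of \eqref{Lb}.} Freezing the operator at the final time, we obtain
\begin{equation}\label{frz}
z(t)=W(t,s)z(s)+\int_s^tW(t,\tau)\big([\kA(\tau)-\kA(t)]z(\tau)+g(\tau)\big)\,\rd\tau\,,\qquad0\le s<t\le T\,.
\end{equation}
Take $s=0$. By \eqref{V} and \eqref{SGb}, $\|W(\cdot,0)z(0)\|_{X_1}\le c\|z(0)-y\|_\alpha+cT^{1-\alpha}\|y\|_1$. With $\phi(\tau):=\tau^{1-\alpha}\|z(\tau)\|_1$, \eqref{osc} yields
\[
t^{1-\alpha}\int_0^t\big\|W(t,\tau)[\kA(\tau)-\kA(t)]z(\tau)\big\|_1\,\rd\tau\le c\ve\int_0^1(1-\sigma)^{-\alpha}\sigma^{\alpha-1}\phi(\sigma t)\,\rd\sigma\,.
\]
This term contributes at most $c\ve\|z\|_{X_1}$, and it can be absorbed since $\|z\|_{X_1}<\infty$. If $\gamma>0$, then $W\star g$ is estimated by \eqref{V}. If $\gamma=0$, we write $g(\tau)=g(t)+(g(\tau)-g(t))$ for $\tau\ge t/2$. The operator $\int_0^{t/2}e^{\sigma\kA(t)}\rd\sigma$ is uniformly bounded in $\kL(E_0,E_1)$, whence
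\[
\|(W\star g)(t)\|_1\le\frac ct\int_0^{t/2}\|g(\tau)\|_0\,\rd\tau+c\|g(t)\|_0+c[g]_*\,t^{\alpha+\xi-2}\int_{t/2}^t(t-\tau)^{-\xi}\,\rd\tau\,.
\]
The right-hand side is at most $ct^{\alpha-1}(\|g\|_Y+[g]_*)$. This proves the bound for $\|z\|_{X_1}$. Finally, for $t/2\le s<t$ and $\theta\in\{\alpha,\xi\}$, \eqref{frz} and \eqref{SG} give
\[
\|z(t)-z(s)\|_\theta\le c(t-s)^{1-\theta}t^{\alpha-1}\|z\|_{X_1}+c(t-s)^{1+\gamma-\theta}t^{\alpha-1-\gamma}\|g\|_Y\,.
\]
Therefore $[z]_\theta\le c(\|z\|_{X_1}+\|g\|_Y)$.
\end{proof}

\subsection*{The Local Result}
Given $T\in(0,1]$ and $y\in E_1$, we set
\[
d(u^0):=\|u^0-y\|_\alpha+T^\mu(1+\|y\|_\xi)+T^{1-\alpha}\|y\|_1\,,\qquad u^0\in E_\alpha\,.
\]

\begin{prop}\label{P1}
For each $\bar u\in O_\beta$ there are $r,\ve_*,c_*>0$ with the following property. Let $T\in(0,1]$, $y\in E_1$, and
\[
Q(T,y):=\{u^0\in E_\alpha\,:\,\|u^0-\bar u\|_\beta<r\,,\ d(u^0)<\ve_*\}\,.
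\]
Then \eqref{EE} has a strong solution $u(\cdot;u^0)$ on $[0,T]$ for each $u^0\in Q(T,y)$, and
\begin{align}
t^{1-\alpha}\|u(t;u^0)\|_1&\le c_*d(u^0)\,,\label{Pa}\\
\|u(t;u^0)-u(t;u^1)\|_\alpha&\le c_*\|u^0-u^1\|_\alpha\label{Pb}
\end{align}
for $0<t\le T$ and $u^0,u^1\in Q(T,y)$. Any strong solution with initial value $u^0$ agrees with $u(\cdot;u^0)$ on the common interval of existence.
\end{prop}

\begin{proof}
Choose $r$ so small that $\kU:=\bar\B_{E_\beta}(\bar u,2r)\subset O_\beta$, that \eqref{Ac} holds on $\kU$, and that $A$ is Lipschitz continuous on $\kU$ with values in a class $\kH(E_1,E_0;\kappa,\omega)$. Comparison with a fixed element of $\kU\cap E_\xi$ gives $\|f(v)\|_\gamma\le c(1+\|v\|_\xi)^q$ on $\kU\cap E_\xi$. Put $Q:=Q(T,y)$. The constants $c$ and $c_1$ below are independent of $T$, $y$, $u^0$, and of the small numbers $0<\ve_*\le\ve_1<1$ which we are going to choose.\medskip

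\noindent\emph{A priori estimates.} Let $u^0\in Q\cap E_1$ and $u:=\Phi(\cdot,u^0)$. For $T'\in(0,T]$ with $T'<t_\zeta^+(u^0)$, define
\[
M(T'):=(T')^\mu+\|u-y\|_{X_\alpha}+\|u\|_{X_\xi}+\|u\|_{X_1}+[u]_\alpha+[u]_\xi\,,
\]
all norms being taken over $(0,T']$. Since $u\in\bE_{T'}$, \eqref{int} shows that
\[
(t-s)^{\theta-1}\|u(t)-u(s)\|_\theta\le c(u,T')\|u(t)-u(s)\|_1^\theta\,.
\]
The quotients defining $[u]_\theta$ therefore extend continuously by zero to $s=t$. Hence $M$ is continuous, and $M(0+)=\|u^0-y\|_\alpha$.

Suppose that $M=M(T')\le\ve_1$. Then $\|u(t)-u^0\|_\alpha\le2\ve_1$, so that $u(t)\in\kU$ on $[0,T']$ if $\ve_1$ is small. Moreover,
\[
\|u(t)-u(s)\|_\alpha\le4M\Big(\frac{t-s}t\Big)^{1-\alpha}\,,\qquad0\le s<t\le T'\,,
\]
as we see from $[u]_\alpha\le M$ if $s\ge t/2$ and from $\|u-y\|_{X_\alpha}\le M$ otherwise. Thus $\kA:=A(u(\cdot))$ belongs to $C^{1-\alpha}([0,T'],\kL(E_1,E_0))$ and satisfies \eqref{osc} with $\ve=c\ve_1$. We may assume that $c\ve_1\le\ve_0$.

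We have $|t^\mu(1+\|u(t)\|_\xi)|_p\le cM$, so \eqref{HM} gives $\|f(u)\|_Y\le cM^q$. If $\gamma=0$, then $q\mu=1-\alpha$, and for $t/2\le s<t$ assumption \eqref{Ac} yields
\[
\|f(u(t))-f(u(s))\|_0\le ct^{-q\mu}\Big(M^{q+1}\Big(\frac{t-s}t\Big)^{1-\alpha}+M^q\Big(\frac{t-s}t\Big)^{1-\xi}\Big)\,.
\]
Hence $[f(u)]_*\le cM^q$. We now apply \eqref{La} to $z=u-y$, $h=\kA(\cdot)y$, $g=f(u)$, and \eqref{Lb} to $z=u$, $g=f(u)$. Since $\|\kA(\cdot)y\|_Z\le cT^{1-\alpha}\|y\|_1$ and $\|y\|_{X_\xi}\le cT^\mu\|y\|_\xi$, we arrive at
\[
M\le c_1\big(d(u^0)+M^q\big)
\]
with some $c_1\ge1$. Let $c_1\ve_1^{q-1}\le1/2$ and $\ve_*:=\ve_1/(4c_1)$. Then $M(T')\le\ve_1$ implies
\begin{equation}\label{boot}
M(T')\le2c_1d(u^0)<\ve_1/2\,.
\end{equation}
As $M(0+)<\ve_1/2$, continuity shows that \eqref{boot} holds for all $T'$ under consideration.

If $t_\zeta^+:=t_\zeta^+(u^0)\le T$, then by \eqref{boot} the function $u$ is bounded in $E_1$ and uniformly H\"older continuous in $E_\alpha$ on $[t_\zeta^+/2,t_\zeta^+)$. By \eqref{int}, it converges in $E_\zeta$ to a point of $\kU$ as $t\nearrow t_\zeta^+$, contrary to Lemma~\ref{L1}. So $u$ exists on $[0,T]$ and satisfies \eqref{Pa}.\medskip

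\noindent\emph{Lipschitz continuity.} Let $u$ and $v$ be the solutions with initial values $u^0,u^1\in Q\cap E_1$. Then $w:=u-v$ solves $w'=A(u)w+h+g$ with $h:=[A(u)-A(v)]v$ and $g:=f(u)-f(v)$. From \eqref{boot}, \eqref{Ac}, and \eqref{HM} we obtain
\[
\|h\|_Z\le c\ve_1\|w\|_{X_\alpha}\,,\qquad\|g\|_Y\le c\ve_1^{q-1}\big(\|w\|_{X_\alpha}+\|w\|_{X_\xi}\big)\,.
\]
If $\ve_1$ is chosen small enough, these terms are absorbed in \eqref{La}, and \eqref{Pb} follows.\medskip

\noindent\emph{General initial values.} Since $Q$ is open in $E_\alpha$, each $u^0\in Q$ is the limit of a sequence $u_n^0\in Q\cap E_1$. By \eqref{Pb}, the solutions $\Phi(\cdot,u_n^0)$ converge in $C([0,T],E_\alpha)$ to a function $u=:u(\cdot;u^0)$ with values in $\kU$. The limit does not depend on the sequence, and \eqref{Pb} carries over. By \eqref{Pa} and \eqref{int}, the convergence takes place in $C([s,T],E_\zeta)$ for each $s>0$. The continuity of $\Phi$ gives $u(s+t)=\Phi(t,u(s))$ as long as both sides are defined. Since $u([s,T])$ is compact in $O_\zeta$, we have $t_\zeta^+(u(s))>T-s$. Hence $u$ is a strong solution on $[0,T]$.

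Let $\tilde u$ be any strong solution on $[0,\tilde T]$ with $\tilde u(0)=u^0$. For small $s>0$ we have $\tilde u(s)\in Q\cap E_1$ and $\tilde u(s+\cdot)\in\bE_{\tilde T-s}$. By Lemma~\ref{L1},
\[
\tilde u(s+t)=u(t;\tilde u(s))\,,\qquad0\le t\le\min\{T,\tilde T-s\}\,.
\]
Letting $s\to0$ and using \eqref{Pb}, we conclude that $\tilde u=u$. Taking $\tilde u=u$ in this identity, we also get $t^{1-\alpha}\|u(s+t)\|_1\le c_*d(u(s))$, which gives \eqref{Pa} as $s\to0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{T1}}
{\bf (i), (ii) Existence and uniqueness:} Let $\bar u\in O_\alpha$. Choosing first $y\in E_1$ close to $\bar u$ and then $T$ small, we can make $d(\bar u)$ arbitrarily small. In particular, $\bar u$ has an open neighborhood of the form $Q(T,y)$. Proposition~\ref{P1} thus gives local existence and uniqueness at each point of $O_\alpha$, and hence a unique maximal strong solution $u$. By \eqref{Pa}, $t^{1-\alpha}\|u(t)\|_1\to0$ as $t\to0$. The assertion for $\theta\in(\alpha,1)$ follows from the inequality $\|x\|_\theta\le c\|x\|_\alpha^{1-\vartheta}\|x\|_1^\vartheta$ with $\vartheta=(\theta-\alpha)/(1-\alpha)$, which is a consequence of \eqref{reit}.\medskip

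\noindent{\bf (iii) Continuous dependence:} Cover the compact set $u([0,t_*];u^0)$ by finitely many such neighborhoods. We obtain $T,\varrho>0$ and $c\ge1$ such that, for every $s\in[0,t_*]$, the solutions starting in $\B_{E_\alpha}(u(s;u^0),\varrho)$ exist on $[0,T]$ and satisfy \eqref{Pb} with constant $c$. Let $N$ be the least integer with $NT>t_*$. Applying this $N$ times proves the estimate in (iii) for $V:=\B_{E_\alpha}(u^0,\varrho c^{-N})$. Together with (ii), it implies the semiflow property.\medskip

\noindent{\bf (iv) Global existence:} If $t_n\nearrow t^+(u^0)$ and $u(t_n)\to\bar u$ in $O_\alpha$, then $u(t_n)$ eventually lies in a fixed set $Q(T,y)$. Hence $t^+(u^0)>t_n+T$ for large $n$, which forces $t^+(u^0)=\infty$.\medskip

\noindent{\bf (v) Blow-up rate:} Let $u(t_n)\to\bar u$ in $O_\beta$, and put $T_n:=t^+-t_n$ and $y_n:=e^{T_nA(\bar u)}u(t_n)$. For $(T,y)=(T_n,y_n)$ and large $n$, \eqref{SG} gives
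\[
d(u(t_n))\le T_n^\mu+cT_n^{\theta-\alpha}\|u(t_n)\|_\theta\,.
\]
If (v) fails, then $u(t_n)\in Q(T_n,y_n)$ for some $n$. The solution then exists on $[0,t^+]$, a contradiction.\qed

\section{Proof of Theorem~\ref{T2}}\label{S3}

Write $S(t):=e^{tA}$. We first construct vectors which are rough along a common sequence of times.

\begin{lem}\label{L4}
Let $E_1\ne E_0$, $\gamma\in[0,1)$, $\alpha\in(0,1)$, and $\ve>0$. There are $b\in E_\gamma$, $x\in E_\alpha$, and $\tau_k\searrow0$ such that
\begin{equation}\label{rough}
\|S(\tau_k)b\|_1\ge\tau_k^{\gamma+\ve-1}\,,\qquad\|S(\tau_k)x\|_1\ge\tau_k^{\alpha+\ve-1}\,.
\end{equation}
\end{lem}

\begin{proof}
Since $A$ is unbounded, $\limsup_{t\to0}t\|AS(t)\|_{\kL(E_0)}\ge1/e$ by a theorem of Hille, see \cite[Theorem~2.5.3]{Pazy}. Hence there are $\tau_k\searrow0$ and unit vectors $y_k\in E_0$ with $\|S(2\tau_k)y_k\|_1\ge c/\tau_k$, where $c>0$. As $\|S(\tau_k)y_k\|_\eta\le c'\tau_k^{-\eta}$, the operators $\tau_k^{1-\eta-\ve}S(\tau_k)$ have norms tending to infinity in $\kL(E_\eta,E_1)$ for every $\eta$. The uniform boundedness principle with $\eta=\gamma$ gives $b$ and a subsequence. Applied to this subsequence with $\eta=\alpha$, it gives $x$.
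\end{proof}

\subsection*{Proof of Theorem~\ref{T2}}
Let $b\ne0$, let $u$ solve \eqref{MOD} on $[0,T]$ in the stated class, and put $\varphi:=\|u\|_\xi^q$. We may decrease $T$ so that $T\le1/2$ and $\|S(\sigma)b-b\|_0\le\|b\|_0/2$ for $\sigma\le T$. Then
\[
\|u(T)-S(T-r)u(r)\|_0=\Big\|\int_r^T\varphi(s)S(T-s)b\,\rd s\Big\|_0\ge\frac{\|b\|_0}2\int_r^T\varphi(s)\,\rd s\,,\qquad0<r<T\,.
\]
The left-hand side is bounded. Consequently,
\begin{equation}\label{mild}
\varphi\in L_1(0,T)\,,\qquad u(t)=S(t)u^0+\int_0^t\varphi(s)S(t-s)b\,\rd s\,.
\end{equation}
Since \eqref{GR} fails, one of the following two cases occurs.\medskip

\noindent{\bf (i)} \emph{Either $q(\xi-\alpha)>1$, or $q(\xi-\alpha)=1$ and \eqref{GRb} fails.} Take any $b\in E_1\setminus\{0\}$. The integral in \eqref{mild} is then bounded in $E_1$, so that $S(\cdot)u^0\in L_q((0,T),E_\xi)$. Put $\theta:=\xi-1/q\in[\alpha,1)$. Since $t^{1-\xi}\|S(2t)u^0\|_1\le c\|S(t)u^0\|_\xi$, we get
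\[
\int_0^1\big(t^{1-\theta}\|AS(t)u^0\|_0\big)^q\,\frac{\rd t}t<\infty\,.
\]
This condition characterizes $(E_0,E_1)_{\theta,q}$, see \cite[Proposition~2.2.2]{L95}. It thus suffices to find $x\in E_\alpha\setminus(E_0,E_1)_{\theta,q}$ and to take for $u^0$ a small nonzero multiple of $x$. If $\theta=\alpha$, such an $x$ exists by the closed graph theorem. If $\theta>\alpha$, we take $x$ from Lemma~\ref{L4} with $\ve<\theta-\alpha$, noting that $\|S(\tau)z\|_1=O(\tau^{\theta-1})$ for $z\in(E_0,E_1)_{\theta,q}$.\medskip

\noindent{\bf (ii)} \emph{$\gamma<\alpha$ and $q(\xi-\alpha)>1+\gamma-\alpha$.} Then $q>1$, because $\xi<1$, and
\[
\alpha<\alpha_c:=\frac{q\xi-1-\gamma}{q-1}\,,\qquad q(\xi-\alpha_c)=1+\gamma-\alpha_c\,.
\]
Put $C:=(q+2)/(q-1)$ and fix $\ve>0$ with $(C+3)\ve<\alpha_c-\alpha$. Let $b$, $x$, and $(\tau_k)$ be as in Lemma~\ref{L4}, and let $\lambda>0$. We show that \eqref{MOD} cannot be solvable for both initial values $\pm\lambda x$.

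Assume that $u_\pm$ are such solutions on $[0,T]$. Set $\varphi_\pm:=\|u_\pm\|_\xi^q$, $\psi:=\varphi_++\varphi_-$, and $I(t):=\int_0^t\psi(s)\,\rd s$. Write $\tau:=\tau_k$ and $t_k:=\tau^{1+2\ve}$, where $k$ is large. All constants below are positive and independent of $k$. For $0\le\sigma\le2t_k$, \eqref{SGa} gives $\|S(\tau+\sigma)b-S(\tau)b\|_1\le c\tau^{\gamma+2\ve-1}$, and likewise for $x$ with $\alpha$ in place of $\gamma$. In view of \eqref{rough}, this means that
\begin{equation}\label{close}
\|S(\tau+\sigma)z-S(\tau)z\|_1\le\tfrac12\|S(\tau)z\|_1\,,\qquad z\in\{b,x\}\,,\quad0\le\sigma\le2t_k\,.
\end{equation}
The initial values cancel when we add the two formulas \eqref{mild}. Hence, for $0<t\le2t_k$,
\[
\tfrac12\tau^{\gamma+\ve-1}I(t)\le\Big\|\int_0^t\psi(s)S(\tau+t-s)b\,\rd s\Big\|_1=\big\|S(\tau)\big(u_+(t)+u_-(t)\big)\big\|_1\le c\tau^{\xi-1}\psi(t)^{1/q}\,.
\]
That is, $I'\ge c\tau^{q(\gamma-\xi+\ve)}I^q$ on $(0,2t_k]$. If $I(t_k)>0$, integration over $[t_k,2t_k]$ gives $I(t_k)^{1-q}\ge ct_k\tau^{q(\gamma-\xi+\ve)}$. In any case,
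\[
I(t_k)\le c\tau^{\alpha_c-\gamma-C\ve}\,.
\]
Choose $t\in(0,t_k]$ with $\psi(t)\le I(t_k)/t_k$. Then $\|u_+(t)\|_\xi\le c\tau^{\alpha_c-\xi-(C+2)\ve}$. We apply $S(\tau)$ to formula \eqref{mild} for $u_+$ and use \eqref{rough} and \eqref{close} to find
\[
\tfrac\lambda2\tau^{\alpha+\ve-1}\le\lambda\|S(\tau+t)x\|_1\le c\tau^{\xi-1}\|u_+(t)\|_\xi+c\tau^{\gamma-1}I(t_k)\le c\tau^{\alpha_c-1-(C+2)\ve}\,.
\]
By the choice of $\ve$, this is impossible as $k\to\infty$.\qed

\section{Proof of Theorem~\ref{T3}}\label{S4}

The proof rests on three examples. In each of them $\K=\R$ and $O_\beta=E_\beta$. Let
\[
Y_0:=c_0\,,\qquad Y_1:=\{x:(4^kx_k)_{k\ge1}\in c_0\}\,,\qquad Dx:=(-4^kx_k)_{k\ge1}\,.
\]
Then $D\in\kH(Y_1,Y_0)$, and $(Y_0,Y_1)_{\theta,r}=\{x:(4^{\theta k}x_k)\in\ell_r\}$, cf. \cite[Theorem~5.6.1]{BL}.

\begin{exa}[Non-existence for $\alpha=\beta=0$]\label{E1}
Let $E_j:=\R\times Y_j$, $a_k:=k^{-1/2}$, $x(t):=e^{tD}a$, and $t_k:=4^{-k}$. For $j>k$, the $k$-th components show that $\|x(t_j)-x(t_k)\|_{Y_0}\ge(e^{-1/4}-e^{-1})a_k>a_k/4$. The $1$-Lipschitz functions
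\[
\phi_k(w):=\big(a_k/8-\|w-x(t_k)\|_{Y_0}\big)_+\,,\qquad w\in Y_0\,,
\]
therefore have disjoint supports. Consequently, the triangular operators
\[
A(y,w)(\eta,z):=\Big(\sum_k4^k\phi_k(w)z_k,\,Dz\Big)
\]
define a Lipschitz continuous map $A:E_0\to\kH(E_1,E_0)$. Take $f=0$ and $u^0=(0,a)$. A strong solution must have the form $(y(t),x(t))$ with $y'=\sum_k4^k\phi_k(x)x_k\ge0$. For $t\ge t_k$ we have
\[
\|x'(t)\|_{Y_0}=\sup_j4^ja_je^{-4^jt}\le4^ka_k\,,
\]
because $4^ja_j$ is increasing and $4^je^{-4^jt}\le4^k$. On $[t_k,17t_k/16]$ it follows that $\phi_k(x(t))\ge a_k/16$ and $x_k(t)\ge a_k/3$. So $y$ increases by at least $1/(768k)$ on this interval. Summing over $k$ gives $y(t)\to-\infty$ as $t\to0$, and there is no strong solution.
\end{exa}

For the other two examples, let $F_0$ be the space of continuous $2\pi$-periodic functions. Let $B\in\kH(F_1,F_0)$ generate the Poisson semigroup, so that $Be^{ij\vartheta}=-|j|e^{ij\vartheta}$, and equip its domain $F_1$ with the graph norm. On $E_j:=\R^3\times Y_j\times F_j$ we consider the system
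\begin{equation}\label{SYS}
\lambda'=0\,,\quad\tau'=\lambda\,,\quad y'=0\,,\quad v'=Dv+\|x\|_{F_1}b\,,\quad x'=Bx+\lambda\,G\big(\tau,y+\ell(v)\big)
\end{equation}
for $u=(\lambda,\tau,y,v,x)$. Here $b\in Y_\gamma$, $\ell$ is a bounded functional on $Y_\beta$, and $G:\R^2\to F_0$ is Lipschitz continuous. We put $f(u):=(0,0,0,\|x\|_{F_1}b,0)$ and
\[
A(u)(\lambda_1,\tau_1,y_1,v_1,x_1):=\big(0,\lambda_1,0,Dv_1,Bx_1+\lambda_1G(\tau,y+\ell(v))\big)\,.
\]
Then \eqref{ASS} holds for $\xi=1$ and every $q$, and for every $\xi$ if $b=0$. For real coefficients $w_j=w_j(t)$ which decay rapidly in $j$, define
\[
P[w](t)(\vartheta):=\operatorname{Im}\sum_{j\ge1}\frac{w_j(t)}{(1+i)j^2}\,e^{ij(\vartheta+t)}\,.
\]
Direct differentiation, and evaluation of $BP[w](t)$ at $\vartheta=-t$, give
\begin{equation}\label{PW}
(\partial_t-B)P[w]=\sum_j\frac{w_j}j\sin(j(\cdot+t))+P[w']\,,\qquad\|BP[w](t)\|_{F_0}\ge\frac12\sum_j\frac{w_j(t)}j\,.
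\end{equation}
Recall that the partial sums $p_n(\vartheta):=\sum_{j\le n}j^{-1}\sin(j\vartheta)$ are uniformly bounded.

\begin{exa}[No Lipschitz dependence for $\alpha=1$ or $\xi=1$]\label{E2}
Take $\ell=0$ and
\[
G(\tau,y):=\sum_{k\ge1}\big(4^{-k}/2-|y-4^{-k}|\big)_+\,p_{4^k}(\cdot+\tau)\,.
\]
The summands have disjoint supports and $\|p_n'\|_\infty\le n$, so $G$ is Lipschitz continuous. The initial value $(1,0,0,0,0)$ gives $v=0$ and $x=0$. For the initial value $(1,0,4^{-k},0,0)$, \eqref{PW} yields
\[
x(t)=\tfrac12\,4^{-k}\big(P_k(t)-e^{tB}P_k(0)\big)\,,
\]
where $P_k:=P[w]$ with $w_j=1$ for $j\le4^k$ and $w_j=0$ otherwise. Hence
\[
4^k\|x(t)\|_{F_1}\ge\tfrac14\ln4^k-\tfrac12\Lambda(t)\,,\qquad\Lambda(t):=\sum_j\frac{e^{-jt}}j\,,
\]
and $\Lambda\in L_1(0,1)$. With $b=0$, this contradicts the estimate in (iii) for $\alpha=1$. With $b=(1,0,0,\dots)$, the first component of $v(t)$ equals $\int_0^te^{-4(t-s)}\|x(s)\|_{F_1}\rd s$, and $4^k$ times this quantity tends to infinity for each $t>0$. This contradicts (iii) for $\xi=1$ and any $\alpha$.
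\end{exa}

\begin{exa}[Non-uniqueness for $\xi=1$ and $\gamma<\beta$]\label{E3}
Fix $\gamma<\gamma'<\beta'<\beta$, and put $\sigma:=\beta'-\gamma'$, $b:=(4^{-\gamma'k})_k$, and $\ell(v):=\sum_k4^{\beta'k}v_k$. Then $b\in Y_\theta$ for all $\theta<\gamma'$, $\ell$ is bounded on $Y_\beta$, and
\[
\ell(e^{tD}b)=\sum_k4^{\sigma k}e^{-4^kt}\ge ct^{-\sigma}\,,\qquad0<t\le1\,,
\]
with $c>0$. Choose $m>1/\sigma$ and define, for $0<t\le1$,
\[
a(t):=\exp(-t^{-m})\,,\qquad w_j:=a\big(e^{-ja}-e^{-j\sqrt a}\big)\,,\qquad x_*:=P[w]\,,\qquad H:=x_*'-Bx_*\,.
\]
Since $a'/a=mt^{-m-1}$, differentiation shows that
\[
|\partial_t^lw_j(t)|\le ct^{-l(m+1)}\,a\min\{j\sqrt a,1\}\,e^{-ja/2}\,,\qquad l=0,1,2\,.
\]
Moreover, $\sum_j|w_j-w_{j+1}|\le2a$. Using \eqref{PW}, summation by parts, and $\min\{s,1\}\le\sqrt s$, we obtain
\[
\|H\|_{F_0}\le ca+ct^{-m-1}a^{5/4}\le ca\,,\qquad\|H'\|_{F_0}\le c\sum_j\Big(|w_j|+\frac{|w_j'|}j+\frac{|w_j''|}{j^2}\Big)\le c\,.
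\]
Also $\|x_*\|_{F_1}\le ca\ln(4/a)$, so that $x_*\in C([0,1],F_1)\cap C^1([0,1],F_0)$ with $x_*(0)=0$. Set
\[
G(\tau,y):=\min\{y_+/a(\tau),1\}\,H(\tau)\,,\qquad0<\tau\le1\,,
\]
and extend $G$ by $0$ for $\tau\le0$ and by $G(1,y)$ for $\tau\ge1$. The bounds for $H$ and $H'$ show that $G$ is Lipschitz continuous. For small $t$, \eqref{PW} gives
\[
\|x_*(t)\|_{F_1}\ge\frac a2\ln\frac{1-e^{-\sqrt a}}{1-e^{-a}}\ge\frac18\,a(t)\,t^{-m}\,.
\]
The function $v_*(t):=\int_0^t\|x_*(s)\|_{F_1}e^{(t-s)D}b\,\rd s$ belongs to $C([0,1],Y_1)\cap C^1([0,1],Y_0)$, since $b\in Y_\theta$ for some $\theta>0$. For small $t$ we have $a(s)\ge ca(t)$ on $[t-t^{m+1},t]$, and therefore
\[
\ell(v_*(t))\ge c\,a(t)t^{-m}\int_{t-t^{m+1}}^t(t-s)^{-\sigma}\,\rd s\ge c\,a(t)\,t^{1-(m+1)\sigma}\ge a(t)\,.
\]
Thus $G(t,\ell(v_*(t)))=H(t)$ for small $t$, whereas $G(t,0)=0$. So $(1,t,0,0,0)$ and $(1,t,0,v_*(t),x_*(t))$ are two different solutions to \eqref{SYS} in $\bE_T$, for small $T$, with the same initial value.
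\end{exa}

\subsection*{Proof of Theorem~\ref{T3}}
By Theorem~\ref{T1}, (b) implies (a). Conversely, (a) implies \eqref{END} by Examples~\ref{E1} and~\ref{E2}. For the couple $(Y_0,Y_1)$ and the functors $(\cdot,\cdot)_{\theta,2q}$, the embedding in \eqref{GRb} does not hold. Theorem~\ref{T2} with $A=D$ therefore shows that (a) also implies the two remaining inequalities in (b). The last statement follows from Examples~\ref{E1} and~\ref{E3}.\qed

\section{Application to Cross-Diffusion Systems}\label{S5}

Let $\Omega\subset\R^n$ be a bounded smooth domain and let $G\subset\R^N$ be open. We consider
\begin{equation}\label{CD}
\partial_tu=\sum_{i=1}^n\partial_i\big(a(u)\partial_iu\big)+g(u)\ \text{ in }\Omega\,,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega\,,\qquad u(0)=u^0\,.
\end{equation}
Here $g\in C^{1-}(G,\R^N)$, the map $a:G\to\R^{N\times N}$ has a locally Lipschitz continuous derivative, and all eigenvalues of $a(\cdot)$ have positive real part. The chemotaxis system with density-suppressed motility treated in \cite{MW} is of this form. The Besov spaces $B^{n/p}_{p,1}$ are critical for the scaling $u(\lambda^2t,\lambda x)$ of the principal part. On the torus, well-posedness in such spaces was shown by Gallagher and Moussa \cite{GM25}. A counterpart on bounded domains follows from Theorem~\ref{T1}, with $\alpha=\beta$, $\gamma=0$, and equality in \eqref{GRa} occurring at once.

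\begin{thm}\label{T4}
Let $p\in(n,\infty)$ and $O:=\{v\in B^{n/p}_{p,1}(\Omega,\R^N):v(\bar\Omega)\subset G\}$. For each $u^0\in O$, problem \eqref{CD} has a unique maximal solution
\[
u\in C\big([0,t^+),O\big)\cap C\big((0,t^+),W^2_p(\Omega,\R^N)\big)\cap C^1\big((0,t^+),L_p(\Omega,\R^N)\big)\,,
\]
and these solutions form a locally Lipschitz continuous semiflow on $O$.
\end{thm}

\begin{proof}
Let $E_0:=L_p$, $E_1:=\{v\in W^2_p:\partial_\nu v=0\}$, and $E_\theta:=(E_0,E_1)_{\theta,1}$. Choose
\[
\alpha=\beta:=\frac n{2p}\,,\qquad\gamma:=0\,,\qquad\xi:=\frac{1+\alpha}2\,,\qquad q:=2\,.
\]
Then $q(\xi-\alpha)=1-\alpha<1$, so \eqref{END} and \eqref{GR} hold. By \cite[Sections~4.3.3 and~4.6.1]{Tr78}, $E_\alpha=B^{n/p}_{p,1}\hookrightarrow C(\bar\Omega)$ and $E_\xi\hookrightarrow B^{1+n/(2p)}_{p,1}\hookrightarrow W^1_{2p}$. In particular, $O_\beta:=O$ is open. Put
\[
A(v)z:=a(v)\Delta z\,,\qquad f(v):=\sum_{i=1}^n\big(a'(v)[\partial_iv]\big)\partial_iv+g(v)\,.
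\]
For $v\in O$, the operator $-A(v)$ is normally elliptic with continuous coefficients. The Neumann condition satisfies the Lopatinskii--Shapiro condition. Indeed, for $\operatorname{Re}\lambda\ge0$ and $(\lambda,k)\ne0$, the matrix $|k|^2+\lambda a^{-1}$ has no eigenvalue in $(-\infty,0]$, so its principal square root is invertible. Hence $A(v)\in\kH(E_1,E_0)$ by \cite[Theorem~8.2]{DHP}, and \eqref{Ab} follows from $E_\alpha\hookrightarrow C(\bar\Omega)$. Locally in $O$, H\"older's inequality gives
\[
\|f(v)-f(w)\|_{L_p}\le c\big(1+\|v\|_{W^1_{2p}}^2\big)\|v-w\|_\infty+c\big(\|v\|_{W^1_{2p}}+\|w\|_{W^1_{2p}}\big)\|v-w\|_{W^1_{2p}}\,.
\]
This is \eqref{Ac}, and Theorem~\ref{T1} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A93}
{\sc H.~Amann}, {\em Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, Stuttgart, 1993, pp.~9--126.

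\bibitem{LQPP}
{\sc H.~Amann}, {\em Linear and Quasilinear Parabolic Problems. Vol.~I}, Birkh\"auser, Boston, 1995.

\bibitem{BP85}
{\sc P.~Baras and M.~Pierre}, {\em Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 2 (1985), pp.~185--212.

\bibitem{BL}
{\sc J.~Bergh and J.~L\"ofstr\"om}, {\em Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{BC96}
{\sc H.~Brezis and T.~Cazenave}, {\em A nonlinear heat equation with singular initial data}, J. Anal. Math., 68 (1996), pp.~277--304.

\bibitem{CS01}
{\sc Ph.~Cl\'ement and G.~Simonett}, {\em Maximal regularity in continuous interpolation spaces and quasilinear parabolic equations}, J. Evol. Equ., 1 (2001), pp.~39--67.

\bibitem{DHP}
{\sc R.~Denk, M.~Hieber, and J.~Pr\"uss}, {\em $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc., 166 (2003), no.~788.

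\bibitem{GM25}
{\sc I.~Gallagher and A.~Moussa}, {\em The Cauchy problem for quasi-linear parabolic systems revisited}, J. \'Ec. polytech. Math., 12 (2025), pp.~1633--1676.

\bibitem{HNVW}
{\sc T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis}, {\em Analysis in Banach Spaces. Vol.~III}, Springer, Cham, 2023.

\bibitem{LRSV}
{\sc R.~Laister, J.~C. Robinson, M.~Sier\.z\k{e}ga, and A.~Vidal-L\'opez}, {\em A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces}, arXiv:1407.2444.

\bibitem{LS20}
{\sc J.~LeCrone and G.~Simonett}, {\em On quasilinear parabolic equations and continuous maximal regularity}, Evol. Equ. Control Theory, 9 (2020), pp.~61--86.

\bibitem{L95}
{\sc A.~Lunardi}, {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

\bibitem{MRW}
{\sc B.-V. Matioc, L.~Roberti, and Ch.~Walker}, {\em Quasilinear parabolic equations with superlinear nonlinearities in critical spaces}, arXiv:2408.05067.

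\bibitem{MW}
{\sc B.-V. Matioc and Ch.~Walker}, {\em Well-posedness of quasilinear parabolic equations in time-weighted spaces}, arXiv:2312.07974.

\bibitem{MW26}
{\sc B.-V. Matioc and Ch.~Walker}, {\em Linearized stability of non-isolated equilibria of quasilinear parabolic problems in interpolation spaces}, arXiv:2603.03833.

\bibitem{Pazy}
{\sc A.~Pazy}, {\em Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{PSW18}
{\sc J.~Pr\"uss, G.~Simonett, and M.~Wilke}, {\em Critical spaces for quasilinear parabolic evolution equations and applications}, J. Differential Equations, 264 (2018), pp.~2028--2074.

\bibitem{PW17}
{\sc J.~Pr\"uss and M.~Wilke}, {\em Addendum to the paper ``On quasilinear parabolic evolution equations in weighted $L_p$-spaces II''}, J. Evol. Equ., 17 (2017), pp.~1381--1388.

\bibitem{TV26}
{\sc E.~Theewis and M.~Veraar}, {\em Maximal regularity for evolution equations with critical singular perturbations}, arXiv:2602.00895.

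\bibitem{Tr78}
{\sc H.~Triebel}, {\em Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, Amsterdam, 1978.

\bibitem{W80}
{\sc F.~B. Weissler}, {\em Local existence and nonexistence for semilinear parabolic equations in $L^p$}, Indiana Univ. Math. J., 29 (1980), pp.~79--102.

\end{thebibliography}

\end{document}
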